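\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label = $(\alph*)$, leftmargin = *}
\usepackage[mathcal]{euscript}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\DRH}{{\sf DRH}}
\newcommand{\h}{{\sf H}}
\newcommand{\V}{{\sf V}}
\newcommand{\R}{{\sf R}}
\newcommand{\Ab}{{\sf Ab}}
\newcommand{\pseudo}[2]{\overline{\Omega}_{#1}{\sf #2}}
\newcommand{\Req}{\mathcal R}
\newcommand{\iE}{\mathcal E}
\newcommand{\iC}{\mathcal C}
\newcommand{\card}[1]{\lvert#1\rvert}
\newcommand{\nrm}[1]{\lVert#1\rVert}

\begin{document}

\title[Complete $\kappa$-reducibility of $\DRH$: a short proof]
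{A short proof of complete $\kappa$-reducibility for pseudovarieties
  of the form~$\DRH$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $\h$ be a pseudovariety of groups and let $\DRH$ consist of the
  finite semigroups in which every regular $\Req$-class is a group
  from~$\h$. Almeida and Borlido showed that $\DRH$ is completely
  reducible for the signature~$\kappa$, formed by the multiplication
  and the $(\omega-1)$-power, exactly when $\h$ is. We give a short
  self-contained proof, by a finite induction on the content of the
  equations. It uses neither ordinals nor Makanin's boundary
  equations. For trivial~$\h$, it yields the theorem of Almeida, Costa,
  and Zeitoun on $\Req$-trivial semigroups.
\end{abstract}

\maketitle

\section{Introduction}

Through Eilenberg's correspondence~\cite{Eil}, many questions about
rational languages become membership problems for pseudovarieties of
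finite semigroups. When a pseudovariety is built from simpler ones, such
a problem often leads to a system of equations with rational
constraints, to be solved in a free profinite semigroup modulo one of
the constituents. Since that semigroup is uncountable, one wants to know
that a solvable system has a solution which can be written down. This is
the purpose of reducibility, a part of the notion of tameness of Almeida
and Steinberg~\cite{AS}. A pseudovariety is completely
$\kappa$-reducible when solutions built from letters by multiplications
and $(\omega-1)$-powers suffice for all finite systems of equations in
these two operations.

Almeida, Costa, and Zeitoun~\cite{ACZ} established this property for the
pseudovariety~$\R$ of finite $\Req$-trivial semigroups. Almeida and
Borlido~\cite{AB} then proved that, for a pseudovariety of groups~$\h$,
it holds for $\DRH$ if and only if it holds for~$\h$. Both proofs rest
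on the representation of pseudowords by labeled ordinals, due to Almeida
and Weil~\cite{AW}, and on an adaptation of Makanin's
algorithm~\cite{Mak}. In~\cite{AB}, equations are translated into
systems of boundary relations, constraints are tracked by factorization
schemes, and a transfinite induction with five cases transforms the
systems. We know of no other approach, even for~$\R$; see also the
survey~\cite{Asurvey}.

In this paper we prove the theorem of Almeida and Borlido directly. We
consider equations modulo $\DRH$ together with equations modulo~$\h$,
and eliminate the former one content at a time. Let $B$ be a maximal
content. Call a pseudoword over $B$ long if it has all words over $B$ as
subwords, and short otherwise. An equation between long pseudowords is
traded for one equation modulo~$\h$ and four equations between short
pseudowords. An equation between short pseudowords is cut, at first
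occurrences of letters, into finitely many equations of smaller content.
In the end only equations modulo~$\h$ remain, and the hypothesis on~$\h$
is applied once. The main point is Proposition~\ref{p:pump}, which makes
the first trade possible: finitely many long pseudowords can be pumped
simultaneously, in a way compatible with all the equations between them.

Several ingredients come from earlier work. Lemmas~\ref{l:cancel}
and~\ref{l:absorb} are known consequences of~\cite{AW}, also used
in~\cite{AB}; we include direct proofs. Induction on the content,
combined with pumping, appears in Borlido's treatment of pointlike
equations~\cite[Theorem~3.1]{Bor} and in the induction basis
of~\cite{AB}, where the equations are of a special form. Our marked
pseudowords play the part of the end-marked pseudowords of~\cite{ACZ};
for finite words, they are the prefixes selected by left-to-right
rankers~\cite{WI}. Lemma~\ref{l:commute} replaces the periodicity
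results of~\cite{ACZ,AB} by a version of the classical Euclidean
argument for commuting words~\cite[Section~1.3]{Lot}. The elimination of
$(\omega-1)$-powers from the equations is a variant of that
in~\cite{ACZ,AB}, and the easy implication of the theorem is proved as
in~\cite{AB}.

Section~\ref{s:def} fixes the notation. Section~\ref{s:struct} collects
the properties of pseudowords modulo $\DRH$ that we need, and
Section~\ref{s:period} contains the pumping argument. In
Section~\ref{s:simp} we restate reducibility in a form suited to
induction, and in Section~\ref{s:main} we carry out the induction.

\section{Definitions and notation}\label{s:def}

We assume only the elementary theory of finite and profinite semigroups,
as found in~\cite{Abook,Aprof}. Throughout, $\h$ is a pseudovariety of
groups and $\DRH$ is the pseudovariety of the finite semigroups whose
regular $\Req$-classes are groups in~$\h$. It contains $\h$ and~$\R$,
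and it is closed under adjoining an identity element.

Let $A$ be a finite nonempty alphabet, let $\pseudo AS$ be the free
profinite semigroup on~$A$, and let $M=\pseudo AS\uplus\{1\}$ be the
free profinite monoid. Its elements are called \emph{pseudowords}. The
monoid $M$ is compact and $A^*$ is dense in it. We put
$u^{\omega-1}=\lim u^{n!-1}$, $u^\omega=u^{\omega-1}u$, and
$u^{\omega+1}=u^\omega u$. The signature $\kappa$ consists of the
multiplication and the $(\omega-1)$-power. The \emph{$\kappa$-words} are
the values in $M$ of $\kappa$-terms over~$A$, together with~$1$.

We write $u\equiv v$ if $\psi(u)=\psi(v)$ for every continuous monoid
homomorphism $\psi$ from $M$ to a monoid in $\DRH$. For nonempty
pseudowords, this is the usual equality modulo $\DRH$. Equality
modulo~$\h$ is defined in the same way and is written $u=_\h v$. Both
are closed congruences, and $u\equiv v$ implies $u=_\h v$. We write
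$y\approx z$ for $\Req$-equivalence modulo $\DRH$, that is, when
$yu\equiv z$ and $zv\equiv y$ for some $u,v\in M$. This equivalence is
stable under left multiplication.

A word $a_1\cdots a_n$ is a \emph{subword} of $u$ if
$u\in Ma_1M\cdots a_nM$. This set is the closure of the language
$A^*a_1A^*\cdots a_nA^*$, which is recognized by a finite $\Req$-trivial
monoid. Hence, pseudowords that are equal modulo $\DRH$ have the same
subwords. As for finite words, the subwords of $uv$ are the products of
a subword of $u$ and a subword of~$v$. The \emph{content} $c(u)$ is the
set of letters that are subwords of~$u$. For $B\subseteq A$, the
submonoid $M_B=\{u\colon c(u)\subseteq B\}$ is the closure of~$B^*$. By
compactness, a pseudoword $u$ may be \emph{cut at the first occurrence}
of any $a\in c(u)$: we have $u=u_0au_1$ with $a\notin c(u_0)$.

A \emph{system of $\kappa$-equations} is a finite set of formal
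equalities $u_i=v_i$ between $\kappa$-terms over $X\uplus P$, where $X$
is a finite set of \emph{variables} and $P$ is a finite set of
\emph{parameters}. Each parameter has a prescribed value, which is a
nonempty $\kappa$-word. \emph{Constraints} are given by a continuous
homomorphism $\varphi_0\colon\pseudo AS\to S_0$ into a finite semigroup
and a map $\nu\colon X\to S_0$. A \emph{solution modulo} a
pseudovariety~$\V$ is a continuous homomorphism
$\delta\colon\pseudo{X\cup P}S\to\pseudo AS$ such that the parameters
receive their prescribed values, $\varphi_0(\delta(x))=\nu(x)$ for all
$x\in X$, and $\V$ satisfies $\delta(u_i)=\delta(v_i)$ for all~$i$. The
pseudovariety $\V$ is \emph{completely $\kappa$-reducible} if every
system with constraints that has a solution modulo~$\V$ has one in which
all variables take $\kappa$-words as values.

\section{Structure of pseudowords modulo $\DRH$}\label{s:struct}

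\subsection{First occurrences}

Everything we deduce from an equality modulo $\DRH$ comes from the
invariance of subwords and the following cancellation law.

\begin{lemma}[cf.\ {\cite[Proposition~2.3.1]{AW}}]\label{l:cancel}
  If $uav\equiv u'av'$, where $a$ is a letter not in $c(uu')$, then
  $u\equiv u'$ and $v\equiv v'$.
\end{lemma}

\begin{proof}
  Let $\psi\colon M\to T$ be a continuous homomorphism into a monoid
  $T\in\DRH$. Put $N=T\uplus(T\times T)$ and define a map
  $n\mapsto\overline n$ from $N$ to $T$ by $\overline t=t$ and
  $\overline{(s,t)}=s\psi(a)t$. Extend the multiplication of $T$ to $N$
  by
  \[
    r(s,t)=(rs,t),\qquad (s,t)n=(s,t\overline n)
    \qquad(r,s,t\in T,\ n\in N).
  \]
  Then $N$ is a monoid and $n\mapsto\overline n$ is a homomorphism.

  We claim that $N\in\DRH$. Since $T\times T$ is an ideal, the
  $\Req$-classes of $N$ that meet $T$ are those of~$T$. Let $e=(s,t)$ be
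  an idempotent. Every $n\in eN$ satisfies $n=en=(s,t\overline n)$, so
  $n\mapsto\overline n$ is injective on the subsemigroup~$eN$. The
  elements of $eN$ that are sent into the $\Req$-class of~$\overline e$
  therefore form a group in~$\h$. This group contains the $\Req$-class
  of~$e$, and so coincides with it. This proves the claim.

  The continuous homomorphism $M\to N$ given by $a\mapsto(1,1)$ and
  $b\mapsto\psi(b)$ for the other letters sends $uav$ to
  $(\psi(u),\psi(v))$ and $u'av'$ to $(\psi(u'),\psi(v'))$. Hence these
  two pairs are equal.
\end{proof}

\subsection{Short, long, and marked pseudowords}

The following notions refer to a nonempty subset $B$ of~$A$, which stays
fixed until the end of Section~\ref{s:period}. A pseudoword $u\in M_B$
is \emph{full} if $c(u)=B$, and \emph{small} otherwise. It is
\emph{long} if every word of $B^*$ is a subword of~$u$, and \emph{short}
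otherwise. For short~$u$, let $\nrm u$ be the least length of a word of
$B^*$ that is not a subword of~$u$. All these notions are invariant
under~$\equiv$. The description of the subwords of a product shows that:
\begin{itemize}
\item a product of elements of $M_B$ is short if and only if all its
  factors are short;
\item small pseudowords are short, while $u^\omega$ and $u^{\omega-1}$
  are long if $u$ is full;
\item if $u$ is full and $uv$ is short, then $\nrm v<\nrm{uv}$.
\end{itemize}

A pseudoword is \emph{marked} if it is a product, possibly empty, of
factors $ua$ with $a\in B$, $u\in M_B$, and $a\notin c(u)$. Since $aa$
is not a subword of such a factor, marked pseudowords are short.

\begin{lemma}\label{l:marked}
  The following properties hold.
  \begin{enumerate}
  \item\label{m:a} Every short pseudoword has the form $ps$, with $p$
    marked and $s$ small. Every long pseudoword has the form $ty$, with
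    $t$ marked and full and $y$ long.
  \item\label{m:b} If $p$ is marked and $a\in c(p)$, then $p=uap'$ with
    $a\notin c(u)$ and $p'$ marked.
  \item\label{m:c} If $x$ is short and $p$ is marked and full, then $xp$
    is marked.
  \end{enumerate}
\end{lemma}

\begin{proof}
  \ref{m:a} Given $u\in M_B$ and a word $a_1\cdots a_n\in B^*$, cut $u$
  at the first occurrence of~$a_1$, cut the remaining suffix at the
  first occurrence of~$a_2$, and continue as long as possible. The
  prefix removed is always marked. If $u$ is short, use a word that is
  not a subword of~$u$; the process stops at a small suffix. If $u$ is
  long, use a word of content~$B$; all the suffixes are long, so the
  process runs to the end.

  \ref{m:b} Write $p=u_1a_1\cdots u_ka_k$ with $a_i\notin c(u_i)$, and
  let $u_ia_i$ be the first factor containing~$a$. If $a=a_i$, cut $p$
  there. Otherwise, cut $u_i=vav'$ at the first occurrence of~$a$, and
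  note that $a_i\notin c(v')$.

  \ref{m:c} Write $x=qs$ with $q$ marked and $s$ small, take
  $a\in B\setminus c(s)$, and write $p=uap'$ as in~\ref{m:b}. Then
  $xp=q\cdot(su)a\cdot p'$ is marked.
\end{proof}

To the right of a long pseudoword, only values modulo~$\h$ matter.

\begin{lemma}[cf.\ {\cite[Proposition~5.1.2]{AW}} and
  {\cite[Section~3]{AB}}]\label{l:absorb}
  Let $y$ be long and let $u,v,z\in M_B$.
  \begin{enumerate}
  \item\label{a:a} If $u=_\h v$, then $yu\equiv yv$.
  \item\label{a:b} We have $yu\approx y$.
  \item\label{a:c} If $y\approx z$ and $y=_\h z$, then $y\equiv z$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $\psi\colon M\to T$ be a continuous homomorphism into a monoid
  $T\in\DRH$. By Lemma~\ref{l:marked}\ref{m:a}, $y$ is a product of
  arbitrarily many full factors. As $T$ is finite, we get $y=pqr$ with
  $q$ full and $\psi(pq)=\psi(p)$. Thus $\psi(y)=\psi(p)e\psi(r)$, where
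  $e=\psi(q^\omega)$. The $\Req$-class $G$ of $e$ is a group in~$\h$.
  For $a\in B$, write $q^\omega=q_0aq_1$. Then both $g=e\psi(q_0)$ and
  $g\psi(a)$ lie in~$G$, and so does $e\psi(a)=g^{-1}g\psi(a)$. Since
  $e$ is the identity of~$G$, the map $x\mapsto e\psi(x)$ is a
  homomorphism $B^*\to G$ and, by continuity, a homomorphism $M_B\to G$.
  If $u=_\h v$, it follows that $e\psi(ru)=e\psi(rv)$, whence
  $\psi(yu)=\psi(yv)$. This proves~\ref{a:a}.

  By~\ref{a:a} we have $yu\cdot u^{\omega-1}\equiv y$, which
  gives~\ref{a:b}. For~\ref{a:c}, write $z\equiv yu$ with $u\in M_B$.
  Then $u=_\h1$, and~\ref{a:a} applies.
\end{proof}

Marked prefixes behave much like prefixes of ordinary words.

\begin{lemma}\label{l:prefix}
  Let $p$ and $q$ be marked.
  \begin{enumerate}
  \item\label{p:a} If $z\equiv py$, then $z=\tilde p\tilde y$ with
    $\tilde p\equiv p$ and $\tilde y\equiv y$.
  \item\label{p:b} If $y$ and $z$ are long and $py\approx qz$, then
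    there is a marked $h$ such that either $q\equiv ph$ and
    $y\approx hz$, or $p\equiv qh$ and $z\approx hy$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We use induction on the number of factors of~$p$. Both assertions are
  clear for $p=1$. Let $p=uap'$, where $a\notin c(u)$ and $p'$ is marked
  with fewer factors.

  \ref{p:a} Cut $z=z_0az_1$ at the first occurrence of~$a$. By
  Lemma~\ref{l:cancel}, $z_0\equiv u$ and $z_1\equiv p'y$. Now apply the
  induction hypothesis.

  \ref{p:b} By Lemma~\ref{l:absorb}\ref{a:b}, we may multiply $y$ on the
  right by an element of $M_B$ and assume that $py\equiv qz$. If
  $a\in c(q)$, write $q=vaq'$ as in Lemma~\ref{l:marked}\ref{m:b}. Then
  $u\equiv v$ and $p'y\equiv q'z$ by Lemma~\ref{l:cancel}, and the
  induction hypothesis applies. If $a\notin c(q)$, cut $z=z_0az_1$ at
  the first occurrence of~$a$. Then $u\equiv qz_0$ and $p'y\equiv z_1$,
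  so $h=z_0ap'$ is marked and satisfies $p\equiv qh$ and $z\equiv hy$.
\end{proof}

\section{Periodicity and simultaneous pumping}\label{s:period}

For a long pseudoword~$w$, let $D(w)$ be the monoid of the marked
pseudowords $d$ such that $dw\approx w$. Part~\ref{c:a} of the next
lemma is a variant of~\cite[Lemma~5.1]{ACZ}.

\begin{lemma}\label{l:commute}
  Let $w$ be long, let $d,e\in D(w)$, and let $m$ be a full pseudoword
  such that $w\approx mw'$ for some~$w'$.
  \begin{enumerate}
  \item\label{c:a} If $d$ is small, then $dm\equiv m$.
  \item\label{c:b} We have $dem\equiv edm$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  \ref{c:a} Take $a\in B\setminus c(d)$ and cut $m=uam'$ at the first
  occurrence of~$a$. From $dmw'\approx mw'$ we get
  $du\,a\,m'w'v\equiv u\,a\,m'w'$ for some~$v$. Lemma~\ref{l:cancel}
  yields $du\equiv u$, whence $dm\equiv m$.

  \ref{c:b} We use induction on $\nrm d+\nrm e$. If $d$ is small, then
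  \ref{c:a} applies to $m$ and, since $w\approx emw'$, also to~$em$.
  Thus $dem\equiv em\equiv edm$. The case of small $e$ is symmetric.
  Suppose that both are full. As $dw\approx ew$,
  Lemma~\ref{l:prefix}\ref{p:b} gives, after exchanging $d$ and $e$ if
  necessary, some $h\in D(w)$ with $e\equiv dh$. Then $\nrm h<\nrm e$,
  and the induction hypothesis gives
  $dem\equiv d\cdot dhm\equiv d\cdot hdm\equiv edm$.
\end{proof}

\begin{rem}
  The factor $m$ cannot be dropped from~\ref{c:b}. For trivial~$\h$,
  $B=\{a,b\}$, and $w=(a^\omega b)^\omega$, both $a$ and $a^\omega b$
  belong to $D(w)$, and they do not commute modulo~$\R$.
\end{rem}

We can now prove the result on which the induction rests.

\begin{prop}\label{p:pump}
  Let $Y$ be a finite set of long pseudowords and let
  $\varphi\colon M\to S$ be a homomorphism into a finite monoid. There
  are factorizations $y=p_yq_yr_y$ $(y\in Y)$, with $p_y$ short, $q_y$
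  short and full, and $\varphi(p_yq_y)=\varphi(p_y)$, that have the
  following property. Whenever $y,z\in Y$ and $xy\approx z$ with $x$
  short, there are short pseudowords $g$ and $h$ such that
  \begin{equation}\label{eq:four}
    q_y\equiv q_z,\qquad xp_yg\equiv p_zh,\qquad
    gq_y\equiv q_yg,\qquad hq_y\equiv q_yh.
  \end{equation}
\end{prop}

\begin{proof}
  Call $w$ a \emph{tail} of a long pseudoword $y$ if $y\approx sw$ for
  some marked~$s$. Tails are long, and a tail of a tail is a tail. By
  Lemma~\ref{l:prefix}\ref{p:b}, given two tails of~$y$, one is a tail
  of the other. It follows that having a common tail is an equivalence
  relation, and that finitely many equivalent pseudowords have a tail
  common to all of them. If $xy\approx z$ with $x$ short, write $y=ty'$
  with $t$ marked and full. Then $xt$ is marked by
  Lemma~\ref{l:marked}\ref{m:c}, so $y'$ is a tail of both $y$ and~$z$.
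  We may therefore treat each equivalence class separately, and assume
  that
  \[
    y\approx s_yw\qquad(y\in Y)
  \]
  for a single long~$w$ and marked~$s_y$. Moving a full marked prefix of
  $w$ into the~$s_y$, we may also assume that every $s_y$ is full.

  Let $n=\card S^{\card Y}+1$. We choose full marked pseudowords
  $t_1,\ldots,t_n$ such that $w\approx t_1\cdots t_nw'$ for some~$w'$.
  If $D(w)$ has a full element~$t$, we take $t_1=\cdots=t_n=t$.
  Otherwise, we take any that are provided by
  Lemma~\ref{l:marked}\ref{m:a}. By Lemma~\ref{l:prefix}\ref{p:a}, each
  $y\in Y$ has a factorization in~$M$
  \[
    y=\tilde s_y\,t_{y,1}\cdots t_{y,n}\,\tilde y,
    \qquad\text{with $\tilde s_y\equiv s_y$ and $t_{y,k}\equiv t_k$.}
  \]
  By the choice of~$n$, the tuple
  $(\varphi(\tilde s_yt_{y,1}\cdots t_{y,k}))_{y\in Y}$ takes the same
  value at two indices $k=i$ and $k=j$, with $1\le i<j\le n$. Put
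  \[
    p_y=\tilde s_yt_{y,1}\cdots t_{y,i},\qquad
    q_y=t_{y,i+1}\cdots t_{y,j},\qquad
    r_y=t_{y,j+1}\cdots t_{y,n}\tilde y.
  \]
  Then $p_y$ and $q_y$ are short, $q_y$ is full,
  $\varphi(p_yq_y)=\varphi(p_y)$, and all the $q_y$ are equal modulo
  $\DRH$.

  Now let $xy\approx z$, with $x$ short and $y,z\in Y$. We have
  $xs_yw\approx s_zw$, and $xs_y$ is marked by
  Lemma~\ref{l:marked}\ref{m:c}. So Lemma~\ref{l:prefix}\ref{p:b}
  provides $d,e\in D(w)$, one of them equal to~$1$, such that
  \[
    xs_yd\equiv s_ze.
  \]
  If $D(w)$ has no full element, then $dt_1\equiv t_1\equiv et_1$ by
  Lemma~\ref{l:commute}\ref{c:a}. Hence
  \[
    xp_y\equiv xs_yd\,t_1\cdots t_i\equiv s_ze\,t_1\cdots t_i\equiv p_z,
  \]
  and we take $g=h=1$. In the other case, all the $t_k$ are equal to
  $t\in D(w)$, and we take $g=dt$ and $h=et$. By
  Lemma~\ref{l:commute}\ref{c:b} with $m=t$, both $g$ and $h$ commute
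  modulo $\DRH$ with~$t$, and hence with $q_y\equiv t^{j-i}$. Moreover,
  \[
    xp_yg\equiv xs_yt^ig\equiv xs_yd\,t^{i+1}
    \equiv s_ze\,t^{i+1}\equiv s_zt^ih\equiv p_zh.\qedhere
  \]
\end{proof}

\section{A reformulation of reducibility}\label{s:simp}

It is convenient to work with the values of the variables instead of the
variables themselves. Call a continuous homomorphism
$\varphi\colon M\to S$ into a finite monoid \emph{fine} if
$\varphi(u)=\varphi(v)$ implies that $c(u)=c(v)$ and, when $u$ is a
letter, that $u=v$. Any constraint homomorphism~$\varphi_0$ factors
through a fine one: extend $\varphi_0$ to $M$ by adjoining an identity,
and take its product with the content and with the Rees quotient by the
clopen ideal $M\setminus(A\cup\{1\})$.

Fix a fine~$\varphi$. A map $\theta\colon M\to M$ is \emph{admissible}
if its values are $\kappa$-words and $\varphi\circ\theta=\varphi$. It is
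not required to be a homomorphism or to be continuous. An admissible map
preserves contents, and it fixes $1$ and every letter.

An \emph{$\h$-relation} and a \emph{$\DRH$-relation} are, respectively,
true statements of the forms
\[
  u_1\cdots u_m=_\h v_1\cdots v_n
  \qquad\text{and}\qquad
  u_1\cdots u_m\equiv v_1\cdots v_n,
\]
where the two sequences of \emph{entries} $u_i,v_j\in M$ are part of the
data. A map $\theta$ \emph{preserves} a relation if the statement
remains true when every entry is replaced by its image under~$\theta$. A
relation \emph{follows} from a set of relations if every admissible map
that preserves all of them preserves it too. A $\DRH$-relation
\emph{lies in} a subset $Q$ of $M$ if the products on both sides belong
to~$Q$. Finally, we say that $Q$ is \emph{reducible} if, for every
finite set consisting of arbitrary $\h$-relations and of
$\DRH$-relations lying in~$Q$, some admissible map preserves all its
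members.

\begin{prop}\label{p:reform}
  If $M$ is reducible for every finite alphabet and every
  fine~$\varphi$, then $\DRH$ is completely $\kappa$-reducible.
\end{prop}

\begin{proof}
  We first observe that, for nonempty pseudowords $u$ and~$v$,
  \begin{equation}\label{eq:inverse}
    c(u)=c(v)\ \text{ and }\ uv^2\equiv v
    \quad\text{imply}\quad v\equiv u^{\omega-1}.
  \end{equation}
  Indeed, we get $v\equiv u^nv^{n+1}$ for all~$n$, so that
  $v\equiv u^{\omega-1}\cdot uv^{\omega+1}$. Also
  $v=_\h u^{\omega-1}$. Hence~\eqref{eq:inverse} follows from
  parts~\ref{a:b} and~\ref{a:c} of Lemma~\ref{l:absorb}, with $B=c(u)$.

  Let $\delta$ be a solution modulo $\DRH$ of a system of
  $\kappa$-equations, and let $\varphi$ be a fine homomorphism through
  which the constraint homomorphism factors. Replace each parameter by a
  $\kappa$-term over $A$ representing its value, and put $\delta(a)=a$
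  for $a\in A$. Consider the following finitely many $\DRH$-relations:
  \begin{align*}
    \delta(s)&\equiv\delta(t)
      &&\text{for each equation $s=t$;}\\
    \delta(s_1)\cdot\delta(s_2)&\equiv\delta(t)
      &&\text{for each subterm $t=s_1s_2$ of a side of an equation;}\\
    \delta(s)\cdot\delta(t)\cdot\delta(t)&\equiv\delta(t)
      &&\text{for each subterm $t=s^{\omega-1}$ of a side of an equation.}
  \end{align*}
  Let $\theta$ be an admissible map preserving them. Put
  $\varepsilon(x)=\theta(\delta(x))$ for each variable~$x$, and
  $\varepsilon(a)=a$ for $a\in A$. These values are nonempty
  $\kappa$-words, and they satisfy the constraints. By induction on the
  subterm~$t$, we have $\varepsilon(t)\equiv\theta(\delta(t))$: products
  are handled by the relations of the second kind, and
  $(\omega-1)$-powers by those of the third kind together
  with~\eqref{eq:inverse}. The relations of the first kind now show that
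  $\varepsilon$ is a solution modulo $\DRH$.
\end{proof}

\section{Complete $\kappa$-reducibility of $\DRH$}\label{s:main}

We begin with the easy implication, whose proof is that of~\cite{AB}.

\begin{prop}\label{p:converse}
  Complete $\kappa$-reducibility of $\DRH$ implies that of~$\h$.
\end{prop}

\begin{proof}
  Let $\delta$ be a solution modulo~$\h$ of a system $\{u_i=v_i\}$. Add
  a variable $x_0$ with value $(a_1\cdots a_k)^\omega$, where
  $A=\{a_1,\ldots,a_k\}$, and with the constraint satisfied by this
  value. By Lemma~\ref{l:absorb}\ref{a:a} with $B=A$, we obtain a
  solution modulo $\DRH$ of $\{x_0u_i=x_0v_i\}$. This system therefore
  has a solution modulo $\DRH$ in $\kappa$-words. That is also a
  solution modulo~$\h$, and in a group the value of $x_0$ cancels.
\end{proof}

For the other implication, Proposition~\ref{p:reform} leaves us with the
following statement.

\begin{theorem}\label{t:reducible}
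  If $\h$ is completely $\kappa$-reducible, then $M$ is reducible for
  every fine~$\varphi$.
\end{theorem}

For a nonempty family $\iC$ of subsets of $A$ that is closed under
taking subsets, put $Q_\iC=\{u\in M\colon c(u)\in\iC\}$. We show by
induction on $\card\iC$ that $Q_\iC$ is reducible. The family of all
subsets of $A$ then gives the theorem.

\subsection{Induction basis}

For $\iC=\{\emptyset\}$ we have $Q_\iC=\{1\}$. All entries of a
$\DRH$-relation lying in $\{1\}$ are equal to~$1$, so every admissible
map preserves it. Consider a finite set of $\h$-relations. Prefixing
both sides of each with a letter, which cancels modulo~$\h$, we may
assume that no side is empty, and then delete the entries equal to~$1$.
Introduce one variable for each pseudoword $u$ occurring as an entry,
constrained to have image $\varphi(u)$. The relations become a system of
word equations that has a solution modulo~$\h$. By hypothesis, it has
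one in $\kappa$-words, and this defines $\theta$ on the entries. For any
other~$u$, let $\theta(u)$ be a word of $A^*$ with the same image as $u$
under~$\varphi$. Then $\theta$ is admissible and preserves the
relations.

\subsection{Short relations}\label{ss:short}

Now let $\card\iC>1$ and let $B$ be a maximal member of~$\iC$. The terms
small, full, short, and long refer to~$B$. Put
\[
  Q=Q_{\iC\setminus\{B\}}
  \qquad\text{and}\qquad
  Q'=Q\cup\{u\in M_B\colon u\text{ is short}\}.
\]
The set $Q$ contains all small pseudowords and no full ones, and
$Q_\iC\setminus Q'$ is the set of long pseudowords. The three sets
$Q\subseteq Q'\subseteq Q_\iC$ are closed under~$\equiv$ and under
taking factors. By the induction hypothesis, $Q$ is reducible.

\begin{lemma}\label{l:short}
  The set $Q'$ is reducible.
\end{lemma}

\begin{proof}
  Let $\iE$ be a finite set of $\h$-relations and of $\DRH$-relations
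  lying in~$Q'$. By Lemma~\ref{l:marked}\ref{m:a}, each full short
  pseudoword $u$ has a factorization $u=u_1\cdots u_k$ into small
  pseudowords and letters. Fix one for each such~$u$, and let $\iE_1$ be
  obtained from $\iE$ by replacing every full short entry by its
  sequence of factors. Suppose that an admissible map $\theta_1$
  preserves~$\iE_1$. Put $\theta(u)=\theta_1(u_1)\cdots\theta_1(u_k)$
  for full short~$u$, and $\theta(u)=\theta_1(u)$ otherwise. Then
  $\theta$ is admissible and preserves~$\iE$. As $Q$ is reducible, it
  thus suffices to show that a $\DRH$-relation
  \begin{equation}\label{eq:short}
    u_1\cdots u_m\equiv v_1\cdots v_n
  \end{equation}
  whose entries are small pseudowords or letters of $B$ follows from
  finitely many $\DRH$-relations lying in~$Q$.

  If $B=\{a\}$, the entries are $1$ or~$a$, and $a$ occurs equally often
  on both sides. So every admissible map preserves~\eqref{eq:short}. If
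  $\card B\ge2$, all the entries are small, and we use induction on~$m$.
  If the two sides are small, then \eqref{eq:short} itself lies in~$Q$.
  Otherwise, take $a\in B\setminus c(u_1)$, and let $u_i$ and $v_j$ be
  the first entries on each side that contain~$a$, so that $i\ge2$. Cut
  $u_i=uau'$ and $v_j=vav'$ at the first occurrence of~$a$. By
  Lemma~\ref{l:cancel}, we have the relations
  \begin{gather*}
    u_i\equiv u\cdot a\cdot u',\qquad
    v_j\equiv v\cdot a\cdot v',\qquad
    u_1\cdots u_{i-1}\cdot u\equiv v_1\cdots v_{j-1}\cdot v,\\
    u'\cdot u_{i+1}\cdots u_m\equiv v'\cdot v_{j+1}\cdots v_n,
  \end{gather*}
  and \eqref{eq:short} follows from them. The first three have small
  sides, so they lie in~$Q$. The last has small entries, fewer than $m$
  of them on the left, so the induction hypothesis applies to it.
\end{proof}

\subsection{Long relations}

We keep the notation of Subsection~\ref{ss:short}.

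\begin{lemma}\label{l:long}
  The set $Q_\iC$ is reducible.
\end{lemma}

\begin{proof}
  Let $\iE$ be a finite set of $\h$-relations and of $\DRH$-relations
  lying in~$Q_\iC$. By taking the partial products of each side as new
  entries, we may assume that all the $\DRH$-relations have the form
  $x\cdot y\equiv z$. Call such a relation \emph{long} if $z$ is long.
  The others lie in $Q'$ and have no long entries. Let $Y$ be the set of
  long entries of the long relations, and choose factorizations
  $y=p_yq_yr_y$ $(y\in Y)$ by Proposition~\ref{p:pump}.

  Consider a long relation $x\cdot y\equiv z$. If $x$ is short, then $y$
  is long, and we attach to the relation the triple $(x,y,z)$. If $x$ is
  long, then $1\cdot x\approx z$ by Lemma~\ref{l:absorb}\ref{a:b}, and
  we attach to it the triple $(1,x,z)$. In both cases,
  Proposition~\ref{p:pump} provides the four relations~\eqref{eq:four}
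  for the triple, whose entries are the individual symbols displayed
  there. Form $\iE'$ from $\iE$ as follows:
  \begin{itemize}
  \item replace each long relation $x\cdot y\equiv z$ by the
    $\h$-relation $x\cdot y=_\h z$ and the four relations for its
    triple;
  \item add the $\h$-relation $y=_\h p_y\cdot q_y\cdot r_y$ for each
    $y\in Y$.
  \end{itemize}
  All the $\DRH$-relations of $\iE'$ lie in~$Q'$. By
  Lemma~\ref{l:short}, some admissible map $u\mapsto u'$
  preserves~$\iE'$. Define
  \[
    \theta(y)=p_y'\,(q_y')^{\omega+1}\,r_y'\quad(y\in Y),
    \qquad\qquad
    \theta(u)=u'\quad(u\notin Y).
  \]
  Since $\varphi(p_yq_y)=\varphi(p_y)$, the map $\theta$ is admissible.
  It satisfies $\theta(u)=_\h u'$ for every $u\in M$, so it preserves
  all the $\h$-relations of~$\iE'$. It also preserves the
  $\DRH$-relations of $\iE$ that are not long, because they have no
  entry in~$Y$.

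  It remains to treat the long relations. Let $(x,y,z)$ be one of the
  attached triples, and let $g$ and $h$ be as in~\eqref{eq:four}. As
  $q_y'$ is full, $e=(q_y')^\omega$ is long. Since $u\mapsto u'$
  preserves~\eqref{eq:four}, we have $e\equiv(q_z')^\omega$, and $e$
  commutes with $g'$ and $h'$ modulo $\DRH$. By
  Lemma~\ref{l:absorb}\ref{a:b}, it follows that
  $g'e\approx e\approx h'e$, that $\theta(y)\approx p_y'e$, and that
  $\theta(z)\approx p_z'e$. Therefore
  \begin{equation}\label{eq:final}
    \theta(x)\theta(y)\approx x'p_y'e\approx x'p_y'g'e
    \equiv p_z'h'e\approx p_z'e\approx\theta(z).
  \end{equation}

  Now let $x\cdot y\equiv z$ be a long relation. If $x$ is short, then
  \eqref{eq:final} says that $\theta(x)\theta(y)\approx\theta(z)$. If
  $x$ is long, then so is $\theta(x)$, and \eqref{eq:final} for the
  triple $(1,x,z)$ gives
  $\theta(x)\theta(y)\approx\theta(x)\approx\theta(z)$. In both cases,
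  $\theta(z)$ is long and $\theta(x)\theta(y)=_\h\theta(z)$. By
  Lemma~\ref{l:absorb}\ref{a:c}, we conclude that
  $\theta(x)\theta(y)\equiv\theta(z)$.
\end{proof}

This finishes the induction and proves Theorem~\ref{t:reducible}.
Together with Propositions~\ref{p:reform} and~\ref{p:converse}, it gives
the main result.

\begin{theorem}[Almeida and Borlido~\cite{AB}]
  For every pseudovariety of groups~$\h$, complete
  $\kappa$-reducibility of $\DRH$ is equivalent to complete
  $\kappa$-reducibility of~$\h$.
\end{theorem}

A locally finite $\h$ is completely $\kappa$-reducible, because the
value of each variable may be replaced by a word that is equal to it
modulo~$\h$ and satisfies the same constraint. The pseudovariety $\Ab$
of finite Abelian groups is completely $\kappa$-reducible by~\cite{AD}.
We thus recover the known examples.

\begin{cor}[\cite{ACZ,AB}]
  If $\h$ is locally finite or $\h=\Ab$, then $\DRH$ is completely
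  $\kappa$-reducible. In particular, so is~$\R$.
\end{cor}

\end{document}
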